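# Uniform finiteness of $A_n$- and $A_\infty$-equivalence types of gauge groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a compact connected Lie group and $H$ a finitely generated graded abelian group. We consider all principal $G$-bundles over all connected finite complexes with homology $H$. We prove that their based gauge groups have only finitely many $A_\infty$-types, and that their full gauge groups have only finitely many $A_n$-types for each $n<\infty$. Conversely, if $G$ is not abelian, the homotopy type of either group determines the Betti numbers of the base.

## 1. Introduction

Throughout, $G$ is a compact connected Lie group. For a principal $G$-bundle $P$ over a connected pointed complex $B$, we write $\mathcal G(P)$ for the *gauge group*, the group of bundle automorphisms of $P$ over the identity of $B$. Restriction to the fibre over the basepoint is a homomorphism $\pi:\mathcal G(P)\to G$, whose kernel $\mathcal G_*(P)$ is the *based gauge group*. If $f$ classifies $P$, then by [Got72, AB83]
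$$B\mathcal G(P)\simeq \operatorname{Map}(B,BG;f),\qquad B\mathcal G_*(P)\simeq \operatorname{Map}_*(B,BG;f),\tag{1}$$
and $B\pi$ corresponds to evaluation at the basepoint. Here "$;f$" denotes the path component of $f$. Over a closed manifold, $B\mathcal G_*(P)$ has the homotopy type of the moduli space of framed connections on $P$.

When does a family of bundles have only finitely many gauge groups up to homotopy? The subject began with Kono's count [Kon91] of six homotopy types for $SU(2)$ over $S^4$. Crabb and Sutherland [CS00] proved finiteness over any fixed finite complex, both for homotopy types and for $H$-types.

Stasheff's $A_n$-maps [Sta63] refine these notions. The $A_1$-type of a topological group is its homotopy type, the $A_2$-type is its $H$-type, and the $A_\infty$-type amounts to the homotopy type of its classifying space. Tsutaya [Tsu12] extended the theorem of Crabb and Sutherland to every $n<\infty$. It fails for $n=\infty$ [Mas91, KT00]. For simple $G$ it fails over every sphere that carries infinitely many bundles [KT16].

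Two questions remain. The first is whether the failure at $n=\infty$ is already present in the based gauge group. Over a suspension it is not, since all components of $\operatorname{Map}_*(B,BG)$ are then equivalent, and [LS08] treats further cases by means of coactions. In general, however, the components differ (§10). The second question is how gauge groups depend on the base. This has been studied for particular families of manifolds by means of decompositions; see for example [So19, Mem19, Hua18]. Our main theorem addresses both questions.

**Theorem 1.1.** *Let $H$ be a graded abelian group whose total direct sum is finitely generated. Let $B$ range over the connected finite complexes with $\tilde H_*(B;\mathbb Z)\cong H$, and let $P$ range over the principal $G$-bundles on $B$.*

*(i) The based gauge groups $\mathcal G_*(P)$ have only finitely many $A_\infty$-types.*

*(ii) For each $n<\infty$, the gauge groups $\mathcal G(P)$ have only finitely many $A_n$-types.*

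Nothing is assumed about the fundamental group or the number of cells, and the bases may have infinitely many different cohomology rings. Part (i) appears to be new even for a fixed base, and part (ii) even for $n=1$. Part (i) also holds for gauge transformations that are trivial on an arbitrary non-empty subcomplex (Theorem 8.1).

In the other direction, the gauge group remembers the ranks of the homology groups.

**Theorem 1.2.** *Suppose that $G$ is not abelian, and let $P,P'$ be principal $G$-bundles over connected finite complexes $B,B'$. If $\mathcal G(P)\simeq\mathcal G(P')$ or $\mathcal G_*(P)\simeq\mathcal G_*(P')$ as spaces, then $B$ and $B'$ have the same Betti numbers.*

Together the two theorems give an exact criterion.

**Corollary 1.3.** *Suppose that $G$ is not abelian. Consider a family of principal $G$-bundles over connected finite complexes whose homology is torsion-free or, more generally, has only finitely many graded torsion subgroups up to isomorphism. The following are equivalent.*

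*(a) The bases have only finitely many Poincaré polynomials.*

*(b) The groups $\mathcal G(P)$ have only finitely many homotopy types.*

*(c) The groups $\mathcal G(P)$ have only finitely many $A_n$-types for every $n<\infty$.*

*(d) The groups $\mathcal G_*(P)$ have only finitely many homotopy types.*

*(e) The groups $\mathcal G_*(P)$ have only finitely many $A_\infty$-types.*

We deduce Theorem 1.1 from a fibrewise statement, by taking $Y=BG$ and letting $W$ be a point or the $n$-th projective space of $G$.

**Theorem 1.4.** *Let $Y$ be a simply connected space whose loop space has the homotopy type of a finite complex, and let $W\to Y$ be a map from a connected finite complex. Let $B$ range over the connected pointed CW complexes with $\tilde H_*(B;\mathbb Z)\cong H$, and let $f$ range over the maps $B\to Y$. Then the pulled back evaluation fibrations*
$$W\times_Y\operatorname{Map}(B,Y;f)\longrightarrow W$$
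*fall into finitely many classes under fibrewise weak equivalence.*

Mapping spaces are infinite-dimensional, so obstruction theory applied to them directly gives no finiteness. We therefore write them as limits of diagrams of the finite complexes $G^m$. Huebschmann [Hue95] gave such a presentation using the Kan loop group of $B$, but its size depends on the cells of $B$. The main new point is that it can be cut down to a finite diagram whose shape and abelianization depend only on $H$.

There are only finitely many such diagrams, because $BG$ differs from a topological abelian group by finite homotopy groups. The idea of combining the rational commutativity of $G$ with its finite dimension is due to [CS00, Tsu12], where it is applied to adjoint bundles over a fixed base. We do not use the finiteness theorems of those papers, which are the fixed-base case of Theorem 1.1(ii).

In §2, we fix our conventions on fibrewise spaces. In §3, we review simplicial groups and projective spaces. In §4, we resolve a complex by spaces with the homology of a wedge of circles. In §5, we prove a finiteness theorem for diagrams, and in §6 we apply it to mapping spaces. In §7, we prove Theorems 1.4 and 1.1. In §8, we add boundary conditions. In §9, we prove Theorem 1.2 and Corollary 1.3. In §10, we give examples for $SU(2)$.

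## 2. Fibrewise spaces and thin spaces

We work in the $\infty$-category $\mathcal S$ of spaces [Lur09]. Thus limits, colimits, quotients and fibres are the homotopy ones, and an *equivalence* is a weak homotopy equivalence. A space is *finite* if it is equivalent to a finite complex. Homology is integral unless stated otherwise.

A *fibrewise space* over $X$ is a map $E\to X$, and $\operatorname{Map}_X(E,E')$ is the space of fibrewise maps. Homotopic maps $E\to X$ define equivalent fibrewise spaces. If an indexing category has contractible nerve, then limits of spaces over $X$, and colimits of spaces under $X$, may be computed in $\mathcal S$.

**Definition 2.1.** A space is *thin* if it has finitely many components and all its homotopy groups, at all basepoints, are finite. The empty space is thin.

**Lemma 2.2.**

*(i) If $F\to X$ has thin fibres, then $\pi_0F\to\pi_0X$ is finite-to-one. If in addition $X$ is thin, then so is $F$.*

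*(ii) Let $Z\to X$ be a map of diagrams indexed by a finite poset. If each $Z(i)\to X(i)$ has thin fibres, then so does $\lim Z\to\lim X$.*

*(iii) If $F\to X$ has thin fibres and $E\to X$ is a map from a finite space, then $\operatorname{Map}_X(E,F)$ is thin.*

*Proof.* Part (i) follows from the homotopy exact sequence.

Finite products of thin spaces are thin. If $X_0,X_1,X_2$ are thin, the fibres of $X_1\times_{X_0}X_2\to X_1\times X_2$ are empty or are loop spaces of $X_0$. So the pullback is thin by (i). Every finite limit is built from finite products and pullbacks, so finite limits of thin spaces are thin. Since fibres commute with limits, (ii) follows.

For (iii), argue by induction on the cells of $E$. Attaching a $k$-cell replaces $\operatorname{Map}_X(E,F)$ by its pullback along $F_x\to\operatorname{Map}(S^{k-1},F_x)$, where $F_x$ is a fibre. Both of these spaces are finite limits of thin spaces. ∎

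We also use the following standard fact, which is proved by induction up the Postnikov tower of $Y$; see [Bou75].

**Lemma 2.3.** *If $Q\to Q'$ is a homology equivalence and $Y$ is simply connected, then $\operatorname{Map}(Q',Y)\to\operatorname{Map}(Q,Y)$ is an equivalence.*

## 3. Review of simplicial groups and projective spaces

Applying Kan's loop group functor to reduced singular complexes gives the following.

**Proposition 3.1** ([Kan58]; [GJ99, Chapter V]). *Let $A\subset B$ be connected pointed CW complexes. There are simplicial groups $\Gamma'\subset\Gamma$ with the following properties.*

*(i) Each $\Gamma_q$ is free on a set that contains a basis of $\Gamma'_q$.*

*(ii) The map of realizations $|B\Gamma'_\bullet|\to|B\Gamma_\bullet|$ is equivalent to the inclusion $A\to B$.*

The *Moore complex* of a simplicial group is $N_q\Gamma=\bigcap_{i\ge1}\ker d_i$, with differential $d_0$. By the Dold–Kan theorem, $N$ is an equivalence from simplicial abelian groups to non-negatively graded chain complexes.

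**Lemma 3.2.** *A surjection $\Gamma\to\Pi$ of simplicial groups induces surjections $N_q\Gamma\to N_q\Pi$.*

*Proof.* Lift $y\in N_q\Pi$ to $x\in\Gamma_q$. For $i=q,q-1,\dots,1$ in turn, replace $x$ by $x\,(s_{i-1}d_ix)^{-1}$. This step makes $d_ix$ trivial, keeps the faces $d_k x$ with $k>i$ trivial, and does not change the image in $\Pi_q$. ∎

For a simplicial space $X_\bullet$, let $\operatorname{sk}_kX$ be the colimit of its restriction to $\Delta_{\le k}^{\rm op}$. Let $I_k$ be the poset of non-empty subsets of $\{0,\dots,k\}$. Regarding a subset as an ordered set gives a functor $I_k\to\Delta_{\le k}$.

**Proposition 3.3** ([Lur17, §1.2.4, in particular Lemma 1.2.4.17]).

*(i) For a simplicial pointed space $X_\bullet$, the filtration of $|X_\bullet|$ by the $\operatorname{sk}_kX$ gives a homology spectral sequence with*
$$E^1_{k,j}=\tilde H_{k+j}(\operatorname{sk}_kX/\operatorname{sk}_{k-1}X)\cong N_k\tilde H_j(X_\bullet),$$
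*whose first differential is that of the Moore complex.*

*(ii) The natural map $\operatorname{colim}_{I_k^{\rm op}}X\to\operatorname{sk}_kX$ is an equivalence.*

Finally, let $B_n\mathcal K\subset B\mathcal K$ be the $n$-th projective space of a topological group $\mathcal K$. Thus $B_1\mathcal K=\Sigma\mathcal K$ and $B_\infty\mathcal K=B\mathcal K$. For $n<\infty$ the space $B_nG$ is connected and finite. An *$A_n$-equivalence* is an $A_n$-map that is a homotopy equivalence.

**Proposition 3.4** ([Sta63]; [Tsu16]). *Let $\mathcal K,\mathcal K'$ be well-pointed topological groups of CW homotopy type, and let $1\le n\le\infty$. A pointed map $\mathcal K\to\mathcal K'$ is an $A_n$-map if and only if its adjoint $\Sigma\mathcal K\to B\mathcal K'$ extends over $B_n\mathcal K$ up to homotopy.*

Gauge groups over finite complexes satisfy these hypotheses.

## 4. Resolutions by homology bouquets

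Fix $H$ as in Theorem 1.1. We may assume that $H_k=0$ unless $1\le k\le\ell$, for some $\ell\geq 1$. We first attach to $H$ some algebraic data that involve no space.

Write each $H_k$ in invariant factor form, as a sum of copies of $\mathbb Z$ and of groups $\mathbb Z/t$ with $t>1$. Let $C$ be the chain complex obtained as the direct sum of

- one copy of $\mathbb Z$ in degree $k-1$ for each summand $\mathbb Z$ of $H_k$;
- one complex $\mathbb Z\xrightarrow{t}\mathbb Z$ in degrees $k$ and $k-1$ for each summand $\mathbb Z/t$ of $H_k$.

Then $C$ lies in degrees $0,\dots,\ell$. Let $\Lambda_\bullet$ be the simplicial abelian group with $N\Lambda=C$. Each $\Lambda_q$ is free of finite rank.

Put $I=I_\ell$, and write $i\mapsto\Lambda(i)$ for the restriction of $\Lambda_\bullet$ to $I^{\rm op}$. The poset $I$ has a greatest element, so its nerve is contractible.

In this section $A$ is a connected pointed space. For Theorem 1.1 only the case where $A$ is a point is needed.

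**Definition 4.1.** A *homology bouquet under $A$* is a connected space $Q$ under $A$ such that $H_1(Q,A)$ is free of finite rank and $H_k(Q,A)=0$ for $k\ne1$.

**Lemma 4.2.** *Let $Q$ be a homology bouquet under $A$, and let $R$ be a wedge of circles indexed by a basis of $H_1(Q,A)$. There is a homology equivalence $A\vee R\to Q$ under $A$ that sends the circles to this basis.*

*Proof.* Since $A$ is connected, $\pi_1Q\to H_1(Q,A)$ is surjective. Represent the basis by loops. The resulting map is an isomorphism on homology relative to $A$, hence on homology. ∎

**Theorem 4.3.** *Let $A\subset B$ be connected pointed CW complexes with $H_*(B,A)\cong H$. There is a diagram $Q$, indexed by $I^{\rm op}$, of homology bouquets under $A$, together with an isomorphism of diagrams $H_1(Q,A)\cong\Lambda$ and a homology equivalence $\operatorname{colim}Q\to B$ under $A$.*

*Proof.* Take $\Gamma'\subset\Gamma$ as in Proposition 3.1. Using the maps $B\Gamma'_q\to|B\Gamma'_\bullet|\simeq A$, form the simplicial space
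$$X_q=A\cup_{B\Gamma'_q}B\Gamma_q .$$
Each $X_q$ is a wedge of $A$ and circles, and $|X_\bullet|\simeq B$ under $A$. The simplicial abelian group
$$\Pi_\bullet=H_1(X_\bullet,A)=\Gamma^{\rm ab}/\Gamma'^{\,\rm ab}$$
is free in each degree and is a quotient of $\Gamma$. Proposition 3.3(i), applied to $X_\bullet/A$, gives $H_k(N\Pi)\cong H_{k+1}$.

We claim that
$$N\Pi\cong C\oplus D,\tag{2}$$
where $D$ is a direct sum of complexes $\mathbb Z\xrightarrow{1}\mathbb Z$. Let $U_k\subset V_k$ be the boundaries and the cycles of $N\Pi$ in degree $k$. Subgroups of free abelian groups are free, so $N\Pi$ is the sum of the two-term complexes $U_k\to V_k$, placed in degrees $k+1$ and $k$.

The group $V_k/U_k\cong H_{k+1}$ is finitely generated. So finitely many elements of a basis of $V_k$ span a subgroup $V'$ that maps onto it. After subtracting elements of $V'$ from the remaining basis elements, we may assume that those lie in $U_k$. The Smith normal form of $U_k\cap V'\subset V'$ now gives (2).

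Next we remove $D$ geometrically. Let $y_\alpha$ be the top generator of the $\alpha$-th summand of $D$, and let $q_\alpha\ge1$ be its degree. By Lemma 3.2, lift $y_\alpha$ to $N_{q_\alpha}\Gamma$. All faces of this lift except the zeroth are trivial. Hence the lifts define a map of pointed simplicial sets
$$T=\bigvee_\alpha\Delta^{q_\alpha}/\mathrm{Horn}_0^{q_\alpha}\longrightarrow\Gamma,$$
where $\mathrm{Horn}_0^q$ is the union of the faces $d_1,\dots,d_q$ of $\Delta^q$. The realization $|T|$ is contractible.

Apart from the basepoint, the $\alpha$-th wedge summand has two non-degenerate simplices: the top simplex and its zeroth face. So the map $\tilde{\mathbb Z}[T]\to\Pi$ from the reduced free simplicial abelian group induces on Moore complexes the inclusion $D\subset C\oplus D$. By the Dold–Kan theorem we have an exact sequence
$$0\to\tilde{\mathbb Z}[T]\to\Pi_\bullet\to\Lambda_\bullet\to0.\tag{3}$$

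Let $Q_q$ be the mapping cone of the composite
$$\Sigma T_q\to\Sigma\Gamma_q\to B\Gamma_q\to X_q .$$
This composite is natural in $q$, so $Q_\bullet$ is a simplicial space under $A$. By (3), each $Q_q$ is a homology bouquet under $A$, and $H_1(Q_\bullet,A)\cong\Lambda_\bullet$. Moreover $|Q_\bullet|$ is the mapping cone of $\Sigma|T|\to|X_\bullet|$. As $|T|$ is contractible, $|Q_\bullet|\simeq B$ under $A$.

Finally, $N_k\Lambda=C_k=0$ for $k>\ell$. By Proposition 3.3(i), applied to $Q_\bullet/A$, the map $\operatorname{sk}_\ell Q\to|Q_\bullet|$ is a homology equivalence. By Proposition 3.3(ii), the restriction of $Q_\bullet$ to $I^{\rm op}$ has the required properties. ∎

**Remark.** The spaces $Q(i)$ may have very large fundamental groups. By Lemmas 2.3 and 4.2, a simply connected target cannot distinguish them from $A\vee R$. This is why no hypothesis on $\pi_1B$ is needed.

## 5. The finiteness theorem for diagrams

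**Theorem 5.1.** *Let $J$ be a finite poset and $X:J\to\mathcal S$ a diagram. For each $i\in J$, let $E_i\to X(i)$ be a map with thin fibres from a finite space. Consider the maps of diagrams $Z\to X$ such that $Z(i)$ is equivalent to $E_i$ over $X(i)$ for every $i$. Up to equivalence of diagrams over $X$, there are only finitely many of them.*

*Proof.* We argue by induction on the size of $J$, the empty case being trivial. Choose a minimal element $i$ and put $J'=J\setminus\{i\}$. By induction there are finitely many possibilities for the restriction $Z'\to X|_{J'}$. Fix one of them.

Since $i$ is minimal, an extension of $Z'$ to a diagram on $J$ over $X$ amounts to a space $Z(i)$ together with a map to
$$F=X(i)\times_{\lim_{j>i}X(j)}\ \lim_{j>i}Z'(j).$$
We require that $Z(i)\simeq E_i$ over $X(i)$. So every admissible extension is equivalent to the one defined by a point of $\operatorname{Map}_{X(i)}(E_i,F)$. Points in the same component define equivalent extensions.

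The map $F\to X(i)$ has thin fibres by Lemma 2.2(ii). Hence $\operatorname{Map}_{X(i)}(E_i,F)$ has finitely many components by Lemma 2.2(iii). ∎

## 6. Linearization of mapping spaces

Let $Y$ and $W\to Y$ be as in Theorem 1.4, and choose a basepoint of $Y$. The homotopy groups of $Y$ are finitely generated. By the theorems of Hopf and Borel, $H^*(Y;\mathbb Q)$ is a polynomial algebra on classes of even degrees $2a_1,\dots,2a_r$. Integral multiples of these classes define a pointed rational equivalence
$$\phi:Y\longrightarrow K=\prod_{j=1}^rK(\mathbb Z,2a_j).$$
Its fibres are thin. We take $K$ to be a topological abelian group.

Let $\mathbf K=\bigoplus_j\mathbb Z[2a_j]$, an object of the derived $\infty$-category $\mathcal D(\mathbb Z)$. For a free abelian group $V$ of rank $m$, put
$$\mathsf L(V)=\operatorname{Map}_{\mathcal D(\mathbb Z)}(V[1],\mathbf K)\simeq(\Omega K)^m .$$
This is a contravariant functor from such groups to connected group objects in $\mathcal S$.

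**Lemma 6.1.** *For homology bouquets $Q$ under $A$ there is a natural equivalence*
$$\operatorname{Map}_*(Q/A,K)\simeq\mathsf L(H_1(Q,A)).$$

*Proof.* The left side is naturally equivalent to $\operatorname{Map}_{\mathcal D(\mathbb Z)}(C_*(Q,A),\mathbf K)$. The complex $C_*(Q,A)$ has homology only in degree $1$, so truncation gives a natural equivalence $C_*(Q,A)\simeq H_1(Q,A)[1]$. ∎

For a pointed space $Q$, put
$$M_W(Q)=W\times_Y\operatorname{Map}(Q,Y),$$
where the pullback is taken along evaluation at the basepoint. There is a map over $W$, natural in $Q$,
$$\theta_Q:M_W(Q)\to W\times\operatorname{Map}_*(Q,K),\qquad (x,u)\mapsto\bigl(x,\ \phi u-\phi u(*)\bigr).$$
The functor $M_W$ takes colimits of pointed spaces to limits of spaces over $W$. By Lemma 2.3, it takes pointed homology equivalences to equivalences.

**Lemma 6.2.** *If $R$ is a wedge of $m<\infty$ circles, then $M_W(R)$ is finite and $\theta_R$ has thin fibres.*

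*Proof.* The fibration $M_W(R)\to W$ has finite base and finite fibre $(\Omega Y)^m$. So its total space is finite, by induction on the cells of $W$. Over each point of $W$, the map $\theta_R$ is equivalent to $(\Omega\phi)^m$. The fibres of $\Omega\phi$ are path spaces in a fibre of $\phi$, and these are thin. ∎

Define a diagram $L:I\to\mathcal S$ by $L(i)=\mathsf L(\Lambda(i))$. For each $i$, choose a basis of $\Lambda(i)$ and let $R_i$ be the wedge of circles indexed by it. By Lemma 6.1 we may regard $\theta_{R_i}$ as a map
$$E_i:=M_W(R_i)\longrightarrow W\times L(i).$$
None of these data involves a base $B$.

**Definition 6.3.** A *model* is a diagram $Z:I\to\mathcal S$ with a map $\theta:Z\to W\times L$, such that $Z(i)$ is equivalent to $E_i$ over $W\times L(i)$ for every $i$.

The limit of a model maps to $\lim(W\times L)=W\times\lim L$. In particular it is a fibrewise space over $W$. It may have infinitely many components.

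**Proposition 6.4.** *As $Z$ ranges over all models, the components of $\lim Z$ fall into finitely many equivalence classes of fibrewise spaces over $W$.*

*Proof.* By Theorem 5.1 and Lemma 6.2, there are finitely many models up to equivalence. For each of them, $\lim Z\to W\times\lim L$ has thin fibres by Lemma 2.2(ii).

Let $(\lim L)_0$ be the identity component of $\lim L$. The space $W\times(\lim L)_0$ is connected, so by Lemma 2.2(i) only finitely many components of $\lim Z$ lie over it. Taking all models together, we obtain a finite list of fibrewise spaces over $W$.

Now let $X$ be any component of the limit of any model $(Z,\theta)$. Let $c\in\lim L$ be the image of a point of $X$. We may view $c$ as a map from the constant one-point diagram to $L$. Since $L$ is a group object in the category of diagrams, subtraction of $c$ is a self-equivalence $\tau$ of the diagram of spaces $L$.

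Each $L(i)$ is connected, so each $\tau(i)$ is homotopic to the identity. Therefore $(Z,(1\times\tau)\theta)$ is again a model, with the same projection to $W$. In this model $X$ lies over $W\times(\lim L)_0$. Hence $X$ is equivalent over $W$ to a member of our list. ∎

## 7. Proof of Theorem 1.1

*Proof of Theorem 1.4.* Given $B$, take the diagram $Q$ of Theorem 4.3 with $A$ a point. Put $Z(i)=M_W(Q(i))$. By Lemma 6.1 and the isomorphism $H_1(Q)\cong\Lambda$, the maps $\theta_{Q(i)}$ form a map of diagrams $Z\to W\times L$.

By Lemma 4.2, there is a homology equivalence $R_i\to Q(i)$ inducing the identity of $\Lambda(i)$. By naturality it induces an equivalence $Z(i)\to E_i$ over $W\times L(i)$. So $Z$ is a model. Moreover, over $W$,
$$\lim Z\simeq M_W(\operatorname{colim}Q)\simeq M_W(B).$$

Since $Y$ is simply connected, $\operatorname{Map}(B,Y;f)\to Y$ has connected fibres. Hence $W\times_Y\operatorname{Map}(B,Y;f)$ is a single component of $M_W(B)$. The theorem now follows from Proposition 6.4. ∎

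It remains to pass from fibrations to $A_n$-types. The link between $A_n$-maps and evaluation fibrations over $B_nG$ goes back to Kishimoto and Kono [KK10], who used it to study splittings of $\pi$.

**Proposition 7.1.** *Let $P,P'$ be principal $G$-bundles over connected finite complexes, which may be different. Let $W=B_nG$, with its inclusion into $BG$. If*
$$M=W\times_{BG}B\mathcal G(P)\quad\text{and}\quad M'=W\times_{BG}B\mathcal G(P')$$
*are equivalent over $W$, then $\mathcal G(P)$ and $\mathcal G(P')$ are $A_n$-equivalent.*

*Proof.* Write $\mathcal G=\mathcal G(P)$ and $\mathcal G'=\mathcal G(P')$. Let $h:M\to M'$ be an equivalence over $W$. The fibres are connected, so we may assume that $h$ is pointed.

The inclusion $B_n\mathcal G\to B\mathcal G$ and the map $B_n\pi:B_n\mathcal G\to W$ together give a pointed map $B_n\mathcal G\to M$. Let $\psi:\mathcal G\to\mathcal G'$ be adjoint to the composite
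$$\Sigma\mathcal G\to B_n\mathcal G\to M\xrightarrow{h}M'\to B\mathcal G'.$$
By Proposition 3.4, $\psi$ is an $A_n$-map. It is the top row of the commutative diagram
$$\begin{array}{ccccccc}
\mathcal G&\to&\Omega M&\xrightarrow{\Omega h}&\Omega M'&\to&\Omega B\mathcal G'\simeq\mathcal G'\\
\downarrow&&\downarrow&&\downarrow&&\downarrow\\
G&\to&\Omega W&=&\Omega W&\to&\Omega BG\simeq G .
\end{array}$$

The middle square is a pullback because $h$ is an equivalence. The right square is a pullback by the definition of $M'$.

For the left square, compose it with the pullback square that defines $\Omega M$. The horizontal maps of the composite square are the canonical equivalences $\mathcal G\to\Omega B\mathcal G$ and $G\to\Omega BG$. By the pasting law, the left square is also a pullback.

So the outer rectangle is a pullback. Its bottom row is an equivalence, and hence so is $\psi$. ∎

*Proof of Theorem 1.1.* Apply Theorem 1.4 with $Y=BG$, and use (1). If $W$ is a point, it says that the spaces $B\mathcal G_*(P)$ have finitely many homotopy types. This gives (i), by Proposition 3.4 with $n=\infty$. If $W=B_nG$, it gives (ii), by Proposition 7.1. ∎

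**Remark.** The finiteness of $W$ entered only through Lemma 6.2. It cannot be omitted: the conclusion for $W=BG$ would contradict [Mas91, KT16].

## 8. Gauge groups with boundary conditions

For a subcomplex $A\subset B$, let $\mathcal G(P,A)$ be the group of gauge transformations that are the identity over $A$. An example is the gauge group of a compact manifold relative to its boundary. In the next theorem, neither $A$ nor $P|_A$ is constrained.

**Theorem 8.1.** *Let $(B,A)$ range over the finite CW pairs with $B$ connected, $A$ non-empty and $H_*(B,A)\cong H$. Let $P$ range over the principal $G$-bundles on $B$. Then the groups $\mathcal G(P,A)$ have only finitely many $A_\infty$-types.*

*Proof.* Join the components of $A$ by new arcs, added to both $A$ and $B$, and extend $P$ over them. This changes neither $H_*(B,A)$ nor $\mathcal G(P,A)$. So we may assume that $A$ is connected. Choose a basepoint in $A$ and a pointed classifying map $f:B\to Y=BG$.

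For a space $Q$ under $A$, let $F(Q)$ be the fibre of $\operatorname{Map}(Q,Y)\to\operatorname{Map}(A,Y)$ over $f|_A$. By (1), $B\mathcal G(P,A)$ is the component of $f$ in $F(B)$. If $Q$ also has a map $g$ to $B$ under $A$, define
$$\theta:F(Q)\to\operatorname{Map}_*(Q/A,K),\qquad u\mapsto\phi u-\phi fg .$$
This map is natural in $(Q,g)$.

Apply this to the diagram $Q$ of Theorem 4.3. By Lemma 6.1 we obtain a map of diagrams $F(Q)\to L$. By Lemmas 4.2 and 2.3,
$$F(Q(i))\simeq F(A\vee R_i)=\operatorname{Map}_*(R_i,Y).$$
Under this equivalence, $\theta$ is $\theta_{R_i}$ followed by a translation of the connected group $L(i)$. So $F(Q)$ is a model, with $W$ a point. Its limit is $F(B)$, and Proposition 6.4 completes the proof. ∎

## 9. The Betti numbers of the base

Take $Y=BG$ in §6, and put $S=\prod_jS^{2a_j-1}$ and $a=\max_j a_j$. The group $G$ is non-abelian exactly when $a\ge2$.

**Lemma 9.1.** *Let $P$ be a principal $G$-bundle over a connected finite complex $B$. For all but finitely many primes $p$, and all $k\ge2$,*
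$$\pi_k\mathcal G(P)_{(p)}\cong\pi_k\operatorname{Map}(B,S)_{(p)},\qquad \pi_k\mathcal G_*(P)_{(p)}\cong\pi_k\operatorname{Map}_*(B,S)_{(p)},$$
*where the mapping spaces are based at the constant map.*

*Proof.* The homomorphism $\pi:\mathcal G(P)\to G$ is surjective on rational homotopy groups, as observed in [KT16, §3]. Indeed, the map $\operatorname{Map}(B,BG;f)\to\operatorname{Map}(B,K;\phi f)$ has thin fibres by Lemma 2.2(iii), and the evaluation $\operatorname{Map}(B,K;\phi f)\to K$ has a section.

Choose classes in $\pi_{2a_j-1}\mathcal G(P)$ that map to a basis of $\pi_*G\otimes\mathbb Q$. Multiplying representatives gives a pointed map $\sigma:S\to\mathcal G(P)$ such that $\pi\sigma$ is a rational equivalence. Since $S$ and $G$ are simple finite complexes, $\pi\sigma$ is a $p$-local equivalence for almost all $p$.

Regard $\mathcal G(P)$ as the space of sections of the adjoint bundle $P\times_GG$. The fibrewise map
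$$B\times S\to P\times_GG,\qquad (b,x)\mapsto\sigma(x)(b),$$
preserves the base sections. For almost all $p$ it is a $p$-local equivalence on every fibre. Now take sections, free or pointed, and apply the five lemma cell by cell. ∎

*Proof of Theorem 1.2.* Let $e$ bound the dimensions of $B$ and $B'$. Choose a prime $p>2a+e+4$ such that Lemma 9.1 holds for $P$ and $P'$, and such that $H_*(B)$ and $H_*(B')$ have no $p$-torsion.

Suppose that $a_j\ge2$ and $2a\le t<4p-3$. By [Tod62, Chapter XIII],
$$\pi_t(S^{2a_j-1})_{(p)}\cong\begin{cases}\mathbb Z/p& t=2a_j+2p-4,\\0&\text{otherwise.}\end{cases}$$
The circle factors of $S$ have no homotopy in this range.

For each sphere factor, consider the Federer spectral sequence [Fed56]
$$H^s\bigl(B;\pi_t(S^{2a_j-1})_{(p)}\bigr)\Longrightarrow\pi_{t-s}\operatorname{Map}(B,S^{2a_j-1})_{(p)} .$$
If $2a<k\le3p$, the terms of total degrees $k-1$, $k$ and $k+1$ have $2a\le t\le 3p+e+1<4p-3$. So the non-zero ones lie in a single row. By Lemma 9.1,
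$$\pi_k\mathcal G(P)_{(p)}\cong\bigoplus_{j:\,a_j\ge2}H^{2a_j+2p-4-k}(B;\mathbb Z/p)\qquad(2a<k\le3p).$$

The right side can be non-zero only for $2p-e\le k\le2p+2a-4$, and all such $k$ lie in the stated range. Therefore
$$\sum_{2a<k\le3p}\dim_{\mathbb F_p}\pi_k\mathcal G(P)_{(p)}\,z^k=z^{2p-4}\Bigl(\sum_{j:\,a_j\ge2}z^{2a_j}\Bigr)\sum_sb_s(B)\,z^{-s},$$
where $b_s(B)$ is the $s$-th Betti number. The same formula holds for $P'$. The factor in parentheses is non-zero because $G$ is not abelian. So $\mathcal G(P)\simeq\mathcal G(P')$ implies $b_s(B)=b_s(B')$ for all $s$.

For based gauge groups, the same argument applies with reduced cohomology. ∎

*Proof of Corollary 1.3.* Under (a), the homology of the bases takes finitely many values, so Theorem 1.1 gives (c) and (e). These imply (b) and (d) respectively. Each of (b) and (d) implies (a) by Theorem 1.2. ∎

## 10. Based gauge groups of principal $SU(2)$-bundles

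We finish by showing that the based gauge group depends on both the bundle and the base, even when the homology is fixed.

For $m\ge0$, let
$$B(m)=(S^2\vee S^4)\cup_{m[\iota_2,\iota_4]}e^6 .$$
These complexes have the homology of $B(1)=S^2\times S^4$. Their cup products show that no two of them are homotopy equivalent.

Let $Y=BSU(2)$, and let $\epsilon$ generate $\pi_4Y$. Since $\pi_2Y=0$, for each $k\in\mathbb Z$ the map $(0,k\epsilon):S^2\vee S^4\to Y$ extends over $B(m)$. Let $P_{m,k}$ be the bundle classified by any such extension.

**Proposition 10.1.** *The group $\pi_0\mathcal G_*(P_{m,k})$ has order $2\gcd(mk,12)$.*

*Proof.* There is a fibre sequence
$$\operatorname{Map}_*(B(m),Y)\to\Omega^2Y\times\Omega^4Y\xrightarrow{\ \beta\ }\Omega^5Y,\qquad\beta(u,v)=m[u,v].$$
The map $\beta$ is null-homotopic on $\{0\}\times\Omega^4Y$. On $\Omega^2Y\times\{k\epsilon\}$ it induces $x\mapsto\pm mk[x,\epsilon]$ on homotopy groups [Whi46].

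The Whitehead product $[\epsilon,\epsilon]$ generates $\pi_7Y\cong\pi_6S^3\cong\mathbb Z/12$ [Jam57]. So on $\pi_2$, at the basepoint $(0,k\epsilon)$, the cokernel of $\beta$ has order $\gcd(mk,12)$. On $\pi_1$, the source of $\beta$ is $\pi_3Y\oplus\pi_5Y=0\oplus\mathbb Z/2$, and the induced map is zero. The homotopy exact sequence and (1) give the result. ∎

Thus over $S^2\times S^4$ alone, the based $SU(2)$-gauge groups have at least six homotopy types. The same holds for the bundles $P_{m,1}$ as the base varies. By Theorem 1.1, the whole two-parameter family has only finitely many $A_\infty$-types.

**Remark.** The torsion of $H$ cannot simply be left out of Theorem 1.1. For the trivial $SU(2)$-bundle over $B=S^2\cup_te^3$, we have $\pi_0\mathcal G_*=[B,S^3]\cong\mathbb Z/t$, although the Betti numbers do not depend on $t\geq 1$. We have not determined exactly how much of the torsion a gauge group detects.
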